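\documentclass[aps,pra,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\begin{document}

\title{A quantum system with an analytic potential is the Borel sum of its strong coupling series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the strong coupling, or Wigner-Kirkwood, series for the propagator is Borel summable
to the exact result for every real-analytic potential bounded below, in any dimension and at any
coupling. Locally uniform summability fails for every smooth potential that is not analytic. For
confining potentials analytic in a tube we also sum the series of the partition function. For
anharmonic oscillators its first $N$ coefficients give explicit approximations that converge to
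every eigenvalue, with an error bound.
\end{abstract}

\maketitle

Frasca \cite{fra} observed that the strong coupling series dual to the Dyson series \cite{dual} is
the Wigner-Kirkwood (WK) expansion \cite{wk,sim}, and that in one dimension it leads to the WKB
series for the eigenvalues. The passage from such trace expansions to the Bohr-Sommerfeld rule is
known to all orders \cite{cdv}. These are relations between formal series, and they do not say
whether the series determine the quantum system at a finite value of the coupling.

The anharmonic oscillator shows that this is a real question. Ref.~\cite{fra} states that higher
orders produce its exact ground state energy. But the WKB series diverges \cite{bow}, and the exact
quantization condition contains exponentially small terms that the series misses \cite{bpv,no}.
Exact WKB analysis \cite{vor,ddp} and integral equations \cite{sy} supply these terms in one
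dimension. For smooth potentials no such repair can be based on the series alone, since there are
pairs with the same semiclassical invariants and different eigenvalues \cite{gh}.

In arbitrary dimension the closest results we know are due to Harg\'e. He proved Borel summability
of the small time expansion of the heat kernel when the potential is a quadratic form plus the
Fourier transform of a possibly matrix valued measure with a Gaussian moment \cite{har1}. He also
summed a different series, the loop expansion of ${\rm Tr}\,e^{-TH/\hbar}$, for small perturbations
of this kind of the harmonic oscillator \cite{har2}. Neither result allows a quartic term or
gives eigenvalues. On analytic manifolds, Li, Li and Tang \cite{llt} have recently obtained
local Gevrey estimates for the small time series and studied its resurgence. Summable series of
another type can be built by deforming the weak coupling expansion \cite{ssv}.

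In this paper we show that {\sl a quantum system with a real-analytic potential bounded below is
exactly the Borel sum of its WK series}. No smallness or growth condition is imposed, and the
potential may have any number of wells. We then sum the series of the partition function and
extract from it a convergent formula for each energy level.

The proof rests on two facts. The Borel transform at a point $\zeta$ depends only on the potential
within a distance $\sqrt\zeta$ of the straight path, and changing $\zeta$ amounts to dilating the
potential. The ingredients have a long history. Representing quantum quantities as Laplace
transforms in an action variable is due to Balian and Bloch \cite{bb}. The first fact is an analogue
of finite propagation speed in Hadamard's construction \cite{had}, and complex dilations go back to
Aguilar and Combes \cite{ac}. For the free heat equation, the link between Borel summability and
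analyticity of the initial datum was found by Lutz, Miyake and Sch\"afke \cite{lms}.

We consider on $\R^d$ the Hamiltonian
\begin{equation}
  H=-\frac{\hbar^2}{2m}\Delta+V_0(x)+\lambda V(x),\qquad \lambda>0,
\end{equation}
with $V_0$ and $V$ real, smooth and bounded below. We write
\begin{equation}
  \beta H=-\sigma\Delta+\sigma Y+tV,\qquad
  \sigma=\frac{\hbar^2\beta}{2m},\quad t=\lambda\beta,\quad Y=\frac{2mV_0}{\hbar^2}.
\end{equation}
Here $t$ is the rescaled time of Ref.~\cite{fra}. At fixed $t$, powers of $\sigma$ are powers of
$1/\lambda$. The Feynman-Kac formula \cite{sim} gives
$\langle x|e^{-\beta H}|y\rangle=G_\sigma(x-y)F(\sigma)$, where $G_\sigma$ is the kernel of
$e^{\sigma\Delta}$ and
\begin{equation}
\label{eq:FK}
  F(\sigma)=\Ex\exp\left[-\int_0^1(tV+\sigma Y)\big(\gamma(s)+\sqrt\sigma\,b(s)\big)\,ds\right].
\end{equation}
In this formula $\gamma(s)=y+s(x-y)$, and $b$ is the Brownian bridge with
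$\Ex\,b_i(s)b_j(s')=2\delta_{ij}s(1-s')$ for $s\le s'$. Throughout, $|q|=\max_i|q_i|$. The
reflection principle gives
\begin{equation}
\label{eq:tail}
  {\rm Prob}\big(\max_s|b(s)|>a\big)\le 2d\,e^{-a^2}.
\end{equation}

Expanding the integrand of (\ref{eq:FK}) in powers of $\sqrt\sigma$ and averaging term by term, the
odd powers drop out and we are left with a formal series $\sum_n a_n(x,y;t)\sigma^n$. This is the
strong coupling series with the free kernel factored out. On the diagonal it begins with
\begin{equation}
\label{eq:a01}
  a_0=e^{-tV},\qquad a_1=e^{-tV}\left[\frac{t^2}{12}(\nabla V)^2-\frac t6\Delta V-Y\right].
\end{equation}
For $V_0=0$ it is the WK series, and for $V=0$ it is the small time series. We put $\ell=4d+5$ and
use the Borel transform in Leroy's form,
\begin{equation}
\label{eq:B}
  B(\zeta)=\sum_{n=0}^\infty\frac{a_n}{(n+\ell)!}\,\zeta^n .
\end{equation}
Our main result is the following.

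\medskip\noindent
{\sl (A) Let $V_0$ and $V$ be real analytic and bounded below, and let $\re t\ge0$. Then
$|a_n|\le C^{n+1}n!$, locally uniformly in $x,y,t$. The function $B$ continues analytically to a
neighborhood of $[0,\infty)$, it is $O(e^{\delta\zeta})$ on this half-line for every $\delta>0$, and
\begin{equation}
\label{eq:main}
  F(\sigma)=\sigma^{-\ell-1}\int_0^\infty\zeta^\ell e^{-\zeta/\sigma}B(\zeta)\,d\zeta
\end{equation}
for all $\sigma>0$. The integral continues $F$ to $\re\sigma>0$. For $t=i\lambda T/\hbar$ with $T$
real, the kernel $G_\sigma F$ tends as a distribution to the propagator
$\langle x|e^{-iTH/\hbar}|y\rangle$ when $\sigma\to i\hbar T/2m$ from this half-plane.

Conversely, let $V_0=0$ and let $V$ be smooth. If $|a_n(x,x;t)|\le C^{n+1}n!$ locally uniformly in
$x$, and uniformly for $t$ in some interval of the positive axis, then $V$ is real analytic.}
\medskip

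For the proof it is convenient to study the more general average
\begin{equation}
  F_W(\sigma)=\Ex\exp\left[-\int_0^1W\big(s,\sqrt\sigma\,b(s),\sigma\big)\,ds\right],\qquad
  W(s,q,\sigma)=W_0(s,q)+\sigma W_1(s,q),
\end{equation}
where $W_0,W_1$ are smooth complex functions on $[0,1]\times\R^d$. We call $W$ admissible if
$\re W$ is bounded below whenever $\sigma$ stays in a bounded part of the half-plane $\re\sigma>0$.
The physical case, $W_0=tV(\gamma(s)+q)$ and $W_1=Y(\gamma(s)+q)$, is admissible. We denote by
$\|W\|$ the largest modulus of the $q$-derivatives of order at most $d$ of $W_0$ and $W_1$ on
$[0,1]\times\{|q|\le2\}$. We fix a smooth function $0\le\chi\le1$ that equals $1$ for $|q|\le1$ and
is supported in $|q|<2$. The letters $C,c,p$ stand for positive constants that may change from line
to line.

The first step is a bound for complex $\sigma$. We claim that for admissible $W$ the function $F_W$
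extends holomorphically to $\re\sigma>0$. Moreover, if $\delta>0$ and $\mu$ is a lower bound for
$\re W$ on the set $\re(1/\sigma)\ge\delta$, then
\begin{equation}
\label{eq:half}
  |F_W(1/w)|\le C_\delta\,e^{-\mu}\,(1+|\mu|+\|W\|)^{2d+2}\,|w|^{4d+4},\qquad \re w\ge\delta,
\end{equation}
where $C_\delta$ depends only on $\delta$ and $d$.

Subtracting a constant from $W$, we may take $\mu=0$. Suppose first that $W$ has compact support in
$q$, and let $U(s,s')$ be the evolution operator of
\begin{equation}
\label{eq:heat}
  \partial_su=\sigma\Delta u-Wu,\qquad \sigma=1/w .
\end{equation}
Its Dyson series in $W$ converges in every Sobolev space $H^a$ and is holomorphic in $\sigma$. The
operator $U$ is a contraction on $L^2$, because
$\partial_s\|u\|_2^2=-2\re\sigma\,\|\nabla u\|_2^2-2\int\re W\,|u|^2\le0$.

Choose cutoffs $\chi_0,\dots,\chi_{d+1}$ supported in $|q|<1$, such that $\chi_j=1$ near the support
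of $\chi_{j+1}$ and $\chi_{d+1}=1$ for $|q|\le1/2$. Put $s_j=j/(2d+2)$ and, for a solution $u$ of
(\ref{eq:heat}) with smooth data,
\begin{equation}
  M_j=\sup_{s_j\le s\le1/2}\|\chi_ju(s)\|_{H^{j/2}} .
\end{equation}
Then $M_0\le C\|u(0)\|_2$. For $j\le d$ the function $v=\chi_{j+1}u$ solves
$\partial_sv=\sigma\Delta v+f$, with
\begin{equation}
  f=-W\chi_{j+1}u-\sigma\big(2\nabla\chi_{j+1}\cdot\nabla u+u\,\Delta\chi_{j+1}\big).
\end{equation}
In $f$ we can replace $u$ by $\chi_ju$. Since $|\sigma|\le1/\delta$, we obtain
$\|f\|_{H^{j/2-1}}\le C_\delta(1+\|W\|)M_j$ for $s_j\le s\le1/2$. Since
$\re\sigma\ge\delta/|w|^2$, the Fourier transform gives
\begin{equation}
  \|e^{s\sigma\Delta}\|_{H^a\to H^{a+3/2}}\le Cs^{-3/4}\left(1+\frac1{\re\sigma}\right)
  \le C_\delta\,s^{-3/4}|w|^2,\qquad 0<s\le1 .
\end{equation}
Duhamel's formula, started at $s_j$, now yields $M_{j+1}\le C_\delta\Lambda M_j$ with
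$\Lambda=(1+\|W\|)|w|^2$. After $d+1$ steps the embedding $H^{(d+1)/2}\subset L^\infty$ gives
\begin{equation}
  \sup_{|q|\le1/2}|u(1/2,q)|\le C_\delta\Lambda^{d+1}\|u(0)\|_2 .
\end{equation}

This estimate applies both to $U(1,1/2)$ and to $U(1/2,0)^*$, since the adjoint equation has the
same form. Let $\varphi\ge0$ be a test function of unit integral supported in $|q|\le1/2$. By
duality,
\begin{equation}
\label{eq:dual}
  |\langle\varphi,U(1,0)\varphi\rangle|\le\|U(1,1/2)^*\varphi\|_2\,\|U(1/2,0)\varphi\|_2
  \le C_\delta\Lambda^{2d+2}.
\end{equation}
For a general $W$, let $U_k$ correspond to $\chi(q/k)W$ with $k\ge2$, and let
$\varphi_k(q)=k^d\varphi(kq)$. The functions
$(4\pi\sigma)^{d/2}\langle\varphi_k,U_k(1,0)\varphi_k\rangle$ are holomorphic in
$\re(1/\sigma)>\delta$, and (\ref{eq:dual}) bounds them uniformly in $k$. For positive $\sigma$ they
tend to $F_W(\sigma)$, by the Feynman-Kac formula and dominated convergence. Vitali's theorem then
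gives the extension and the bound (\ref{eq:half}), since $\delta$ is arbitrary. The same
approximation shows that $F_W$ is holomorphic in any parameter on which $W$ depends
holomorphically, provided that $\mu$ and $\|W\|$ stay locally bounded.

By (\ref{eq:half}) and our choice of $\ell$, the function $w^{-\ell-1}F_W(1/w)$ is $O(|w|^{-2})$ in
each half-plane $\re w\ge\delta$. We can therefore define
\begin{equation}
\label{eq:brom}
  \zeta^\ell B_W(\zeta)=\frac1{2\pi i}\int_{\delta-i\infty}^{\delta+i\infty}
  e^{w\zeta}\,w^{-\ell-1}F_W(1/w)\,dw,\qquad \zeta>0 .
\end{equation}
The right side does not depend on $\delta$, is continuous for $\zeta\ge0$, and is
$O(e^{\delta\zeta})$ for every $\delta>0$. By Laplace inversion, (\ref{eq:main}) holds for the pair
$F_W,B_W$ in the whole half-plane $\re\sigma>0$. It remains to prove that in the physical case $B_W$
is analytic and has the Taylor series (\ref{eq:B}).

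The second step is locality. We claim that {\sl two admissible functions $W,W'$ that agree for
$|q|\le1$ satisfy $B_W(1)=B_{W'}(1)$.} Put $g=\zeta^\ell(B_W-B_{W'})$ and let $L(w)$ be its Laplace
transform. For $0<\sigma\le1$ the integrands of $F_W$ and $F_{W'}$ are bounded, and they differ only
if $\sqrt\sigma\max|b|>1$. So (\ref{eq:tail}) gives $|L(w)|\le Ce^{-w}$ for real $w\ge1$. For
$0<a<1$ we use Phragm\'en's identity
\begin{equation}
  \int_0^\infty\left[1-\exp\left(-e^{w(a-\zeta)}\right)\right]g(\zeta)\,d\zeta
  =\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k!}\,e^{kwa}L(kw),
\end{equation}
which follows by expanding the outer exponential. As $w\to\infty$ the left side tends to
$\int_0^ag\,d\zeta$ by dominated convergence. The right side is bounded by
$C[\exp(e^{-w(1-a)})-1]$, which tends to zero. Hence $g=0$ on $[0,1]$, and the claim is proved.

The third step is a dilation. Let $W$ be the physical function and put
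$W^z(s,q,\sigma)=W(s,zq,z^2\sigma)$. For real $z\ne0$ we have $F_{W^z}(\sigma)=F_W(z^2\sigma)$,
because $b$ and $-b$ have the same law. Uniqueness of the Laplace transform gives
$B_{W^z}(\zeta)=B_W(z^2\zeta)$. Combining this with locality, we find
\begin{equation}
\label{eq:key}
  B_W(z^2)=B_{\chi W^z}(1)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}
  e^w\,w^{-\ell-1}F_{\chi W^z}(1/w)\,dw .
\end{equation}

The right side of (\ref{eq:key}) makes sense for complex $z$. Indeed, $V_0$ and $V$ extend
holomorphically to an open set of $\C^d$ containing $\R^d$. Consider those $z$ for which
$\gamma(s)+zq$ lies in this set whenever $0\le s\le1$ and $|q|\le2$. They form an open set containing
$\R$, and we call $\Omega$ the component that contains $\R$. It is symmetric under $z\to-z$. For
$z\in\Omega$ the function $\chi W^z$ has compact support in $q$, so it is admissible, and it depends
holomorphically on $z$. By the first step the right side of (\ref{eq:key}) is holomorphic in
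$\Omega$. It is even on the real axis, and hence everywhere. It is therefore a holomorphic function
of $z^2$, which continues $B_W$ to a neighborhood of $[0,\infty)$, the origin included.

The same formula bounds the continuation. Let $\mu(z)$ be the minimum of $\re W^z$ for
$0\le s\le1$, $|q|\le2$ and $|\sigma|\le1$, so that $|\mu(z)|\le2\|W^z\|$. By locality we may replace
$\chi W^z$ in (\ref{eq:key}) by $\mu(z)+\chi\,(W^z-\mu(z))$. Then (\ref{eq:half}) gives
\begin{equation}
\label{eq:bound}
  |B_W(z^2)|\le C\,e^{-\mu(z)}\,(1+\|W^z\|)^{2d+2},\qquad z\in\Omega,
\end{equation}
where $C$ depends only on $d$.

We now identify the Taylor coefficients. By (\ref{eq:tail}), replacing $W$ by $\chi W$ changes $F_W$
by $O(e^{-1/\sigma})$. For real $|z|\le1$, the $k$-th $z$-derivative of
$\exp[-\int_0^1(\chi W)(s,zb(s),z^2)\,ds]$ is bounded by $C_k(1+\max|b|)^k$. Taylor's formula thus
shows that $F_W\sim\sum a_n\sigma^n$ as $\sigma\to0^+$. On the other hand, Watson's lemma applied to
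the Laplace integral gives $F_W\sim\sum(n+\ell)!\,B_W^{(n)}(0)\,\sigma^n/n!$. So $B_W=B$, and
(\ref{eq:main}) is proved. When $x,y,t$ range over a compact set, $\Omega$ contains a fixed disc on
which (\ref{eq:bound}) is uniform. Cauchy's inequalities then give $|a_n|\le C^{n+1}n!$.

To reach real time, take $t=i\lambda T/\hbar$ and multiply $V$ and $Y$ by $\chi(x/k)$, obtaining
$V_k$, $Y_k$ and a corresponding $F_k$. The operator $S_k(\sigma)=\exp(\sigma\Delta-\sigma Y_k-tV_k)$
has kernel $G_\sigma F_k$ for $\sigma>0$, and hence for $\re\sigma>0$ by analytic continuation. The
bound (\ref{eq:half}) holds for $F_k$ uniformly in large $k$ and locally uniformly in $x,y$. By
Vitali's theorem and dominated convergence, $G_\sigma F_k\to G_\sigma F$ as distributions. Now let
$k\to\infty$ and $\sigma\to i\hbar T/2m$ jointly. The semigroups are uniformly quasi-contractive, and
their generators converge to $-iTH/\hbar$ on $C_c^\infty(\R^d)$. This space is a core for $H$,
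because the potential is smooth and bounded below. The Trotter-Kato theorem \cite{en} gives
$S_k(\sigma)\to e^{-iTH/\hbar}$ strongly. The joint limit equals the iterated one, which is our
assertion.

For the converse, note that $e^{tV(x)}a_n(x,x;t)$ is a polynomial in $t$ of degree at most $2n$. For
$n\ge1$ its linear coefficient is
\begin{equation}
  -\frac1{(2n)!}\int_0^1\Ex\,(b(s)\cdot\nabla)^{2n}V(x)\,ds=-\frac{n!}{(2n+1)!}\,\Delta^nV(x).
\end{equation}
By Bernstein's inequality, a polynomial of degree $2n$ bounded by $1$ on a fixed interval has
coefficients bounded by $C^{n+1}$. The hypothesis therefore gives $|\Delta^nV|\le C^{n+1}(2n)!$ on
compact sets. A smooth function with this property is real analytic, by the theorem of Kotake and
Narasimhan \cite{kn}. This completes the proof of (A).

We turn to the partition function $Z(\beta)={\rm Tr}\,e^{-\beta H}$. From now on $t>0$, and we set
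$V_0=0$, since at any given coupling $V_0/\lambda$ can be included in $V$. The WK series of
$(4\pi\sigma)^{d/2}Z$ has coefficients $A_n(t)=\int a_n(x,x;t)\,dx$. Its summability is a stronger
statement than (A) on the diagonal, because the coefficients are integrated before the series is
summed.

\medskip\noindent
{\sl (B) Suppose that $V$ extends holomorphically to a tube $|\im x|<r$ in which $\re V$ is bounded
below, and that $e^{-tV}$ is integrable for all $t>0$. Then
$\widehat Z(\zeta)=\sum_nA_n(t)\zeta^n/n!$ converges near the origin and continues analytically to
the parabolic region $|\im\sqrt\zeta|<r/16$, where
$|\widehat Z(\zeta)|\le Ce^{C\sqrt{|\zeta|}}$. For all values of $\beta$, $\lambda$ and $\hbar$,
\begin{equation}
\label{eq:Z}
  Z(\beta)=(4\pi\sigma)^{-d/2}\int_0^\infty e^{-u}\,\widehat Z(\sigma u)\,du .
\end{equation}}
\medskip

This is Borel summability in the usual sense of Nevanlinna and Sokal \cite{sok}. To prove it, we add
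a constant to $V$ so that $\re V\ge1$ in the tube. For real $x$ and complex $\xi$ with
$|\xi|\le r/2$, the function $u\mapsto V(x+2u\xi)$ has positive real part in the unit disc.
Harnack's inequalities at $u=1/2$ give
\begin{equation}
\label{eq:har}
  \re V(x+\xi)\ge V(x)/3,\qquad |V(x+\xi)|\le3V(x).
\end{equation}
Let $|\im z|<r/8$, and let $v$ be the minimum of $V(x+a)$ over real $|a|\le2|z|$. For $|q|\le2$ the
point $x+zq$ lies within $r/4$ of the real point $x'=x+q\re z$. Hence $\mu(z)\ge tv/3$, and by
Cauchy's inequalities the derivatives of $V$ at $x+zq$ of order at most $d$ are bounded by $CV(x')$.
Iterating (\ref{eq:har}) along a real segment gives $V(x')\le Ce^{C|z|}v$, so that
$\|W^z\|\le Ce^{C|z|}v$. Finally, $V\le3v$ within distance $r/2$ of the point where the minimum $v$
is attained. With these facts (\ref{eq:bound}) becomes
\begin{equation}
\label{eq:int}
  |B(z^2)|\le Ce^{C|z|}e^{-tv/4}\le Ce^{C|z|}\int_{|a|\le2|z|+r/2}e^{-tV(x+a)/12}\,da .
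\end{equation}

The last expression is integrable in $x$ and increases with $|z|$. So
${\cal B}(\zeta)=\int B(\zeta)\,dx$, taken at $y=x$, is holomorphic for $|\im\sqrt\zeta|<r/8$. It is
bounded there by $Ce^{C\sqrt{|\zeta|}}$, and its Taylor coefficients are $A_n/(n+\ell)!$. Integrating
(\ref{eq:main}) over $x$, we obtain by Fubini's theorem
\begin{equation}
\label{eq:ZL}
  (4\pi\sigma)^{d/2}Z=\sigma^{-\ell-1}\int_0^\infty\zeta^\ell e^{-\zeta/\sigma}{\cal B}(\zeta)\,d\zeta .
\end{equation}
Now $\widehat Z=(d/d\zeta)^\ell(\zeta^\ell{\cal B})$. Cauchy's inequalities bound it in the smaller
parabola, and $\ell$ integrations by parts turn (\ref{eq:ZL}) into (\ref{eq:Z}). This proves (B).

Since $Z(\beta)$ determines the spectrum, two potentials as in (B) with the same functions $A_n(t)$
have the same eigenvalues for every $\hbar$. The phenomenon found for smooth potentials in
Ref.~\cite{gh} cannot occur in this class.

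We next compute the eigenvalues $E_0\le E_1\le\dots$ from finitely many coefficients. Let $V$ be a
polynomial of degree $2M$ whose top degree part is positive away from the origin. We fix the units
and the values of $\lambda$, $\hbar$ and $m$. Let
$P(k,u)=\int_0^u s^{k-1}e^{-s}ds/(k-1)!$, and put
\begin{equation}
\label{eq:ZN}
  Z_N(\beta)=(4\pi\sigma)^{-d/2}\sum_{n=0}^{N-1}A_n(t)\,\sigma^n\,P(n+\ell+1,R_N/\sigma),
\end{equation}
\begin{equation}
  \nu=N^{1/(2M+1)},\qquad R_N=\frac{\nu^2}{\ln N},\qquad \beta_N=\frac{\nu}{\ln N}.
\end{equation}
Thus $Z_N$ is the truncated WK series with each term multiplied by an explicit weight between $0$
and $1$. Define $D_{j,N}$ by Newton's recursion
\begin{equation}
\label{eq:newton}
  D_{0,N}=1,\qquad jD_{j,N}(\beta)=\sum_{k=1}^j(-1)^{k-1}Z_N(k\beta)\,D_{j-k,N}(\beta).
\end{equation}

\medskip\noindent
{\sl (C) For every such polynomial and every $j\ge1$ there is $\delta_j>0$ such that, as
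$N\to\infty$,
\begin{equation}
\label{eq:levels}
  E_0+\dots+E_{j-1}=\ln\frac{D_{j,N}(\beta_N)}{D_{j,N}(\beta_N+1)}
  +O\!\left(e^{-\delta_j\beta_N}\right).
\end{equation}}
\medskip

Each eigenvalue is then the difference of two consecutive sums. For the proof we may assume
$V\ge0$, since adding a constant to $V$ shifts both sides of (\ref{eq:levels}) equally. By Young's
inequality, for real $x$ and complex $\xi$,
\begin{equation}
  \re V(x+\xi)\ge c|x|^{2M}-C(1+|\xi|^{2M}).
\end{equation}
Hence (B) applies, $\Omega=\C$, and $\mu(z)\ge ct|x|^{2M}-Ct(1+|z|^{2M})$. We also have
$\|W^z\|\le Ct(1+|x|+|z|)^{2M}$. For real $z$ we have in addition $\mu(z)\ge0$ for all $x$, and
$\mu(z)\ge ct|x|^{2M}$ for $|x|\ge C(1+|z|)$. Integrating (\ref{eq:bound}) over $x$, we find that
${\cal B}$ is entire and that, uniformly for $\beta\ge1$,
\begin{equation}
\label{eq:poly}
  |{\cal B}(\zeta)|\le Ce^{C\beta(1+|\zeta|^M)}\quad(\zeta\in\C),\qquad
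  |{\cal B}(\zeta)|\le C\beta^p(1+\zeta)^p\quad(\zeta\ge0).
\end{equation}

The sum (\ref{eq:ZN}) is obtained from (\ref{eq:ZL}) by stopping the integral at $R_N$ and keeping
$N$ terms of the Taylor series of ${\cal B}$. We estimate the omitted Taylor terms by the first bound
in (\ref{eq:poly}) on the circle $|\zeta|=2R_N$, and the omitted part of the integral by the second
bound. The result is
\begin{equation}
\label{eq:err}
  |Z(\beta)-Z_N(\beta)|\le C\,2^{-N}e^{C\beta(1+R_N^M)}+C\beta^pe^{-cR_N/\beta},\qquad\beta\ge1 .
\end{equation}
We have $\beta_NR_N^M=N/(\ln N)^{M+1}$ and $R_N/\beta_N=\nu$. So for
$\beta_N\le\beta\le j(\beta_N+1)$ the error (\ref{eq:err}) is $O(e^{-c\nu})$. This is smaller than
any power of $e^{-\beta_N}$.

With $Z$ in place of $Z_N$, the recursion (\ref{eq:newton}) produces the partition function of $j$
free fermions,
\begin{equation}
  D_j(\beta)=\sum_{k_1<\dots<k_j}e^{-\beta(E_{k_1}+\dots+E_{k_j})}
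  =g_j\,e^{-\beta(E_0+\dots+E_{j-1})}\left[1+O(e^{-\delta_j\beta})\right].
\end{equation}
Here $g_j$ is the multiplicity of the lowest sum and $\delta_j$ is its distance from the next one.
Now $D_j$ is a polynomial in $Z(\beta),\dots,Z(j\beta)$, and these quantities are bounded for
$\beta\ge1$. Therefore $D_{j,N}-D_j=O(e^{-c\nu})$ at $\beta_N$ and at $\beta_N+1$, which is
negligible compared with $D_je^{-\delta_j\beta_N}$. Taking the ratio removes $g_j$ and proves (C).

The result covers double wells, whose level splitting is obtained with no instanton terms added. It
also covers coupled anharmonic oscillators, and in particular the $\phi^4$ Hamiltonian on any finite
lattice.

As an application we return to the quartic oscillator of Ref.~\cite{fra}. The levels of
$p^2/2m+\lambda x^4/4$ are $(\hbar^2/2m)^{2/3}(\lambda/4)^{1/3}$ times those of $-\partial_x^2+x^4$,
for which $\sigma=t=\beta$. Scaling gives $A_n(t)=A_n(1)\,t^{n/2-1/4}$, so the WK series of $Z$ is
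$\sum_nc_n\beta^{3(2n-1)/4}$. From (\ref{eq:a01}),
\begin{equation}
  c_0=\frac{\Gamma(1/4)}{4\sqrt\pi},\qquad c_1=-\frac{\Gamma(3/4)}{4\sqrt\pi}.
\end{equation}
Write the WKB quantization rule to all orders as $\sum_nb_nE^{3(1-2n)/4}=k+1/2$. It is known that
$c_n=b_n\Gamma(7/4-3n/2)$ \cite{vor,sy}. The partition function of this model has been studied in
depth \cite{bpv,vor}, and we claim no novelty for its summability alone. With $\ell=9$ and $M=2$,
statement (C) reads
\begin{eqnarray}
  Z_N(\beta)&=&\sum_{n=0}^{N-1}b_n\,\Gamma\!\left(\frac74-\frac{3n}2\right)\beta^{3(2n-1)/4}\,
  P\!\left(n+10,\frac{N^{2/5}}{\beta\ln N}\right),\\
  E_0&=&\ln\frac{Z_N(\beta_N)}{Z_N(\beta_N+1)}+O\!\left(e^{-(E_1-E_0)\beta_N}\right),\qquad
  \beta_N=\frac{N^{1/5}}{\ln N}.
\end{eqnarray}
In this precise sense the higher WKB orders do give the exact ground state energy. We have not
optimized the index $\ell$ or the rate. For this particular oscillator, variational resummation of
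the weak coupling series \cite{jk} converges faster.

We conclude that, for analytic potentials, the identification of strong coupling with semiclassical
expansions holds exactly, and not only order by order. The WK series sums to the propagator and to
the density matrix at every coupling, and analyticity is precisely the condition for it to do so
locally uniformly. For anharmonic oscillators in any dimension, the same series gives a convergent
replacement for the Bohr-Sommerfeld rule.

\end{document}
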